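\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Optimal expansion for products of matrices\\ with restricted entries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $GL_n(A)$ be the set of invertible $n\times n$ matrices with entries in a set $A\subset\F_p$. We prove that $GL_n(A)\cdot GL_n(A)$ has at least $|A|^{2n^2-n}$ elements, up to logarithms, when $|A|\le p^{1/n}$, and that $|GL_n(A)\cdot GL_n(A)^{-1}|\gg\min\{|A|^{2n^2-n},p^{n^2}\}$ for sets of every size. The exponent is best possible in every dimension. The main tool is an essentially sharp bound for the number of singular matrices with entries in $A$, valid over any field. We also determine the optimal expansion exponent for cubes in the Heisenberg groups of degree at least two.
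\end{abstract}

\section{Introduction}
Let $A$ be a subset of the field $\F_p$ of prime order, and let $R(A)$ consist of the matrices $(a_{ij})\in SL_2(\F_p)$ with $a_{11},a_{12},a_{21}\in A$. Chapman and Iosevich \cite{CI} showed that $|R(A)\cdot R(A)|\gg p^3$ once $|A|\gg p^{5/6}$. For small sets, Koh, Pham, Shen and Vinh \cite{KPSV} obtained
\[|R(A)\cdot R(A)|\gg |A|^{\frac72+\frac1{12}}\qquad\text{when } |A|\le cp^{12/19}.\]
Here and below, $U\ll V$ stands for $U\le CV$, and $U\lesssim V$ stands for $U\le C(\log 2|A|)^CV$, where $C$ depends only on the dimensions involved. We always assume $|A|\ge2$.

These results are motivated by Helfgott's theorem \cite{Hel} on the growth of triple products in $SL_2(\F_p)$; see \cite{RS} for an explicit version. The underlying question is how much growth a single multiplication produces when the entries of the matrices are restricted. Related estimates for large subsets of matrix rings appear in \cite{DKPSV,TV}. We study this question in the general linear group of any dimension. Put
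\[GL_n(A):=\{(a_{ij})_{1\le i,j\le n}\colon a_{ij}\in A,\ \det(a_{ij})\ne0\}.\]
This set has about $|A|^{n^2}$ elements, so there are about $|A|^{2n^2}$ pairs to multiply. There is one evident source of coincidences: for every invertible diagonal matrix $D$,
\begin{equation}\label{diag}
XY=(XD)(D^{-1}Y),\qquad XY^{-1}=(XD)(YD)^{-1}.
\end{equation}
Let $A=\{\gamma^i\colon 0\le i<N\}$, where $\gamma$ is a primitive root and $N<p$. Taking the diagonal entries of $D$ in $A$, we get $N^n$ representations of each product or quotient by matrices with entries in $\{\gamma^i\colon |i|<2N\}$. Hence there are $\ll N^{2n^2-n}$ distinct products and quotients. Our main theorem shows that no small set does essentially worse. When a field has characteristic zero, we put $p=\infty$.

\begin{theorem}\label{product}
Let $n\ge2$, and let $A$ be a finite subset of a field of characteristic $p$. Then
\[|GL_n(A)\cdot GL_n(A)|\gtrsim\min\left\{|A|^{2n^2-n},\ p^n|A|^{n^2-n}\right\}.\]
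In particular, if $|A|\le p^{1/n}$, then $|GL_n(A)\cdot GL_n(A)|\gtrsim |A|^{2n^2-n}$.
\end{theorem}

Thus $E=GL_n(A)$ satisfies $|E\cdot E|\gtrsim|E|^{2-1/n}$ in this range. For quotients we can remove both the logarithms and the restriction on the size of $A$.

\begin{theorem}\label{quotient}
For $n\ge2$ and every $A\subset\F_p$, we have
\[|GL_n(A)\cdot GL_n(A)^{-1}|\gg\min\left\{|A|^{2n^2-n},\ p^{n^2}\right\}.\]
\end{theorem}

By the example above, this is sharp up to a constant for every value of $|A|$. In particular, the quotients fill a positive proportion of $GL_n(\F_p)$ when $|A|\ge p^{n/(2n-1)}$. This is a statement of Chapman--Iosevich type with the optimal threshold.

We deduce Theorem \ref{product} from the following count.

\begin{theorem}\label{singular}
Let $d\ge2$, and let $A$ be a finite set of nonzero elements in a field of characteristic $p$. The proportion of $d\times d$ matrices with entries in $A$ that are singular is
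\[\lesssim \frac1{|A|^{d-1}}+\frac1p.\]
\end{theorem}

Both terms are needed. The first comes from matrices with two proportional columns when $A$ is a geometric progression, and the second from $A=\F_p^*$.

We turn to the Heisenberg group $\mathbf H_n(\F_p)$. Its elements are the triples $[\mathbf x,\mathbf y,z]\in\F_p^n\times\F_p^n\times\F_p$, multiplied by the rule
\[[\mathbf x,\mathbf y,z]\cdot[\mathbf x',\mathbf y',z']=[\mathbf x+\mathbf x',\ \mathbf y+\mathbf y',\ z+z'+\mathbf x\cdot\mathbf y'].\]
Write $[A^n,A^n,C]$ for the set of triples in $A^n\times A^n\times C$, and $[A^n,A^n,C]^2$ for its product with itself. Hegyv\'ari and Hennecart \cite{HH} studied the growth of such cubes for $n=1$. For $n=2$ it was shown in \cite{KPSV} that
\[|[A^2,A^2,0]^2|\gtrsim|A|^{\frac{11}2+\frac{25}{262}},\qquad |[A^2,A^2,A]^2|\gtrsim|A|^{\frac{11}2+\frac{23}{90}},\]
for $|A|\le p^{1/2}$ and $|A|\le p^{9/16}$ respectively; see \cite{AHKPV,Sh} for later work. The correct exponent in both problems is $6$.

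\begin{theorem}\label{heis}
For $n\ge2$, every $A\subset\F_p$ and every nonempty $C\subset\F_p$, we have
\[|[A^n,A^n,C]^2|\gtrsim|A|^{2n}\min\{|A|^2,p\}.\]
\end{theorem}

The interval $A=\{1,\dots,N\}$, with $C=\{0\}$ or $C=A$, shows that only the logarithms can be improved.

Two questions are left open. We do not know whether products satisfy the bound of Theorem \ref{quotient}, up to logarithms, when $|A|>p^{1/n}$. Also, our argument needs all entries to lie in $A$, so it does not determine the exponent for $R(A)\cdot R(A)$.

Apart from basic properties of entropy, the only external result we use is Lewko's Szemer\'edi--Trotter theorem for arbitrary fields \cite{Lew}; see also Miao and Xie \cite{MX}. Section 2 contains the proofs of Theorems \ref{product} and \ref{singular}, and Section 3 those of Theorems \ref{quotient} and \ref{heis}.

\section{Proofs of Theorems \ref{product} and \ref{singular}}
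In this section $\F$ is a field of characteristic $p$. From now on we write $N=|A|$. A \emph{flat} is an affine subspace. A flat of dimension $a$ in $\F^l$ projects injectively onto some $a$ coordinates, so it contains at most $N^a$ points of $A^l$. Choosing the rows of a matrix one at a time therefore gives
\begin{equation}\label{size}
|GL_n(A)|\ge\prod_{j=0}^{n-1}(N^n-N^j)\ge\tfrac14N^{n^2}.
\end{equation}
Theorems \ref{product}, \ref{quotient} and \ref{heis} are trivial for bounded $N$, so in their proofs we may delete $0$ from $A$.

The geometric input is the following theorem, which is proved in Section \ref{sub}. Over the reals, its case $k=2$ is the bound for collinear triples due to Elekes and Ruzsa \cite{ER}.

\begin{theorem}\label{affine}
For $k\ge1$ and a finite set $A\subset\F$, the number of affinely dependent $(k+1)$-tuples of points of $A^k$ is
\[\lesssim N^{k^2}+\frac{N^{k^2+k}}p.\]
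\end{theorem}

\begin{proof}[Proof of Theorem \ref{singular}]
Put $k=d-1$ and fix the last column $(y_1,\dots,y_d)\in A^d$. Divide the $i$th row by $y_i$ and discard its last entry. If the matrix is singular, the resulting $k+1$ points are affinely dependent. They lie in $B^k$, where $B=\bigcup_i y_i^{-1}A$ has at most $dN$ elements. By Theorem \ref{affine}, this happens for a proportion $\lesssim N^{-k}+p^{-1}$ of the $N^{k^2+k}$ choices of the other columns.
\end{proof}

We pass from singular matrices to products by means of entropy. We write $H$ for Shannon entropy and $I$ for mutual information. Let $S$ be the number of singular $(n+1)\times(n+1)$ matrices with entries in $A$, and put $K=S/N^{n^2+n}$. If $0\notin A$, Theorem \ref{singular} gives
\begin{equation}\label{K}
K\lesssim N+\frac{N^{n+1}}p.
\end{equation}

\begin{lemma}\label{entropy}
Let $X$ be uniformly distributed on $GL_n(A)$. Let $g$ be a random $n\times n$ matrix, possibly dependent on $X$, such that the entries of $Xg$ always lie in $A$. Then
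\[H(g\mid X)-I(X;g)\le n\log K+O(1).\]
\end{lemma}

\begin{proof}
Let $v$ be the $j$th column of $g$, and let $\rho(v)$ be the number of row vectors $x\in A^n$ with $xv\in A$. Given $(X,v)$, choose such an $x$ uniformly at random. The matrix
\[\begin{pmatrix}X&Xv\\ x&xv\end{pmatrix}\]
is singular, has entries in $A$, and determines $(X,v,x)$. Hence
\[H(X)+H(v\mid X)+\mathbb E\log\rho(v)\le\log S.\]
Each row of $X$ is one of the vectors counted by $\rho(v)$, so
\[n\,\mathbb E\log\rho(v)\ge H(X\mid v)\ge H(X\mid g)=H(X)-I(X;g).\]
Combining these inequalities, we get
\[H(v\mid X)\le\log S-\frac{n+1}nH(X)+\frac1nI(X;g).\]
Now sum over the $n$ columns, and use $H(X)=n^2\log N-O(1)$, which follows from \eqref{size}.
\end{proof}

The term $I(X;g)$ may be large. The point of the next argument is that it cancels when the lemma is applied to both factors of a product.

\begin{proof}[Proof of Theorem \ref{product}]
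Let $X,Y$ be independent and uniform on $GL_n(A)$. Let $(X',Y')$ be a conditionally independent copy of $(X,Y)$ given the product $XY$. Since $XY=X'Y'$, we may define
\[g:=X^{-1}X'=YY'^{-1}.\]
Given $(X,Y)$, the pair $(X',Y')$ and the matrix $g$ determine each other. Therefore
\[\delta:=H(X,Y\mid XY)=H(X',Y'\mid X,Y)=H(g\mid X,Y).\]
As $X$ and $Y$ are independent, $I(Y;g\mid X)=I(Y;g,X)\ge I(Y;g)$. The same holds with $X$ and $Y$ exchanged. Thus
\[\delta\le H(g\mid X)-I(Y;g),\qquad \delta\le H(g\mid Y)-I(X;g),\]
and adding gives
\[2\delta\le\big(H(g\mid X)-I(X;g)\big)+\big(H(g\mid Y)-I(Y;g)\big).\]
We have $Xg=X'$ and $Y^T(g^{-1})^T=Y'^T$, and $Y^T$ is uniform on $GL_n(A)$. So Lemma \ref{entropy} applies to both brackets, and $\delta\le n\log K+O(1)$. It follows that
\[\log|GL_n(A)\cdot GL_n(A)|\ge H(XY)=H(X,Y)-\delta\ge2n^2\log N-n\log K-O(1).\]
Inserting \eqref{K} proves the theorem.
\end{proof}

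\subsection{Proof of Theorem \ref{affine}}\label{sub}
We begin with the incidence theorem and two of its consequences.

\begin{lemma}[\cite{Lew}, Theorem 1]\label{ST}
The number of incidences between $m$ points and $l$ lines in $\F^2$ is at most $3(ml)^{2/3}+m+l+2ml/p$.
\end{lemma}

\begin{corollary}\label{rich}
Let $P$ be a set of $m$ points in an affine or projective space over $\F$. If $r\ge\max\{2,8m/p\}$, then the number of lines containing at least $r$ points of $P$ is
\[\ll\frac{m^2}{r^3}+\frac mr.\]
If $m\ll p$, this bound holds for all $r\ge2$.
\end{corollary}

\begin{proof}
A generic projection over the algebraic closure reduces the statement to the affine plane. If there are $l$ such lines, then Lemma \ref{ST} gives $rl/4\le3(ml)^{2/3}+m$, which is the first claim. If $m\ll p$, the remaining values of $r$ are bounded, and the trivial estimate $l\le m^2$ suffices.
\end{proof}

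The next lemma is a version of the theorem of Elekes and T\'oth \cite{ET} on rich hyperplanes in real space. It handles the flats that contain few points.

\begin{lemma}\label{light}
Let $P\subset\F^l$ be a set of $m\ll p$ points, let $a\ge0$ and $t>0$. Let $\pi_a$ be the probability that $a+2$ independent uniform points of $P$ lie in a flat of dimension at most $a$ containing at most $tm$ points of $P$. Then
\[\pi_a\ll\left(\frac1m+t^2\right)(\log2m)^{4a}.\]
\end{lemma}

\begin{proof}
Clearly $\pi_0\le1/m$. It suffices to show that $\pi_a\ll(\pi_{a-1}+t^2)(\log 2m)^4$ for $a\ge1$. Call the points $x_0,\dots,x_{a+1}$. The tuples in which some $a+1$ points are affinely dependent contribute at most $(a+2)\pi_{a-1}$, so we consider only the other tuples.

Fix $x_0,\dots,x_{a-2}$. They span a flat $U$ of dimension $a-2$, which is empty if $a=1$. The flats of dimensions $a-1$ and $a$ containing $U$ are the points and lines of a projective space, or of $\F^l$ if $a=1$. Give such a point $G$ the weight $w(G)=|(P\cap G)\setminus U|/m$ if $|P\cap G|\le tm$, and weight zero otherwise. The total weight is at most one. The points $x_{a-1},x_a,x_{a+1}$ determine three distinct points on a line $\ell$ with $w(\ell)\le t$. So we have to estimate
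\[T:=\sum_{\ell\colon w(\ell)\le t}\ \sum_{\substack{G_1,G_2,G_3\in\ell\\ \text{distinct}}}w(G_1)w(G_2)w(G_3).\]
Split the points of positive weight into $L\ll\log2m$ classes of the form $\omega\le w(G)<2\omega$. Assign each line $\ell$ to a class that carries at least $w(\ell)/L$ of its weight.

Suppose that this class meets $\ell$ in a single point $G$. Every triple contains a point other than $G$, so $\ell$ contributes at most $3L^2w(G)^2w(\ell\setminus\{G\})$. The lines through $G$ are disjoint outside $G$. Hence all such lines contribute at most $3L^2\sum_Gw(G)^2$.

Otherwise the class meets $\ell$ in $r$ points, where $2\le r\le t/\omega$, and $\ell$ contributes at most $(2Lr\omega)^3$. If the class has $\nu$ points, then $\nu\le m$ and $\nu\omega\le1$. By Corollary \ref{rich} and a dyadic summation over $r$, these lines contribute
\[\ll L^3\omega^3\left(\nu^2\log 2m+\nu t^2\omega^{-2}\right)\le L^3\left(\nu\omega^2\log2m+t^2\right).\]
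Summing over the classes gives $T\ll\big(\sum_Gw(G)^2+t^2\big)(\log2m)^4$. Finally, $\sum_Gw(G)^2$ is the probability that $x_{a-1}$ and $x_a$ lie in the same set $G\setminus U$ of positive weight. Its average over $x_0,\dots,x_{a-2}$ is at most $\pi_{a-1}$.
\end{proof}

For a flat $G\subset\F^l$, write $\sigma(G)=|G\cap A^l|$. Let $0<\eta\le1/2$. A nonempty finite set $Q\subset G$ is \emph{$\eta$-spread in $G$} if every proper subflat of $G$ contains at most $\eta|Q|$ of its points. In that case a positive proportion of the $(\dim G+1)$-tuples in $Q$ span $G$. We call $G$ itself \emph{$\eta$-spread} if $G\cap A^l$ is $\eta$-spread in $G$. By passing repeatedly to a subflat, we see that every flat $V$ with $\sigma(V)>0$ contains an $\eta$-spread flat $G$ with $\sigma(G)\ge\eta^{\dim V}\sigma(V)$.

We can now prove Theorem \ref{affine}. The idea is to slice a hyperplane by its last coordinate. If the slices are spread, planar incidences control how they fit together. If they are not, we gain a factor of $N$ from their higher codimension.

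\begin{proof}[Proof of Theorem \ref{affine}]
It is enough to prove the bound $\lesssim N^{k^2}$ when $N^k\ll p$. Indeed, if $N^k>p$, cut $A$ into $\ll N/N_0$ pieces of size at most $N_0=\lceil p^{1/k}\rceil$. The coordinates of any tuple lie in a union of $k^2+k$ pieces, so the number of dependent tuples is $\lesssim(N/N_0)^{k^2+k}N_0^{k^2}\le N^{k^2+k}/p$.

We use induction on $k$, the case $k=1$ being trivial. Let $k\ge2$ and $N^k\ll p$. Put
\[\lambda=\lfloor k\log_2N\rfloor+1,\qquad\eta=\frac1{4k\lambda}.\]
Below, a spread flat means an $\eta$-spread flat. Note that $1/\eta\lesssim1$.

{\bf Step 1: Reduction to spread hyperplanes.} We claim that for $0\le a\le k-2$ and $a<l\le k$,
\begin{equation}\label{lower}
\#\{(a+2)\text{-tuples in $A^l$ whose affine span has dimension } a\}\lesssim N^{l(a+1)}.
\end{equation}
Such a tuple satisfies a unique affine relation, up to scaling. Choose $a+1$ coordinates onto which its span projects injectively. The projected tuple is dependent and determines the relation, and by induction there are $\lesssim N^{(a+1)^2}$ possibilities for it. Each of the other $l-a-1$ coordinates gives a vector in $A^{a+2}$ satisfying the relation, for which there are at most $N^{a+1}$ choices. This proves \eqref{lower}. It follows that $\sum_G\sigma(G)^{a+2}\lesssim N^{l(a+1)}$, where $G$ runs over the spread flats of dimension $a$ in $\F^l$.

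A $(k+1)$-tuple whose span has dimension $a\le k-2$ contains a tuple counted by \eqref{lower} with $l=k$. Hence there are $\lesssim N^{k(a+1)}N^{k(k-1-a)}=N^{k^2}$ such tuples.

Every other dependent tuple spans a hyperplane $V$. Fix for each $V$ a spread flat $G\subset V$ with $\sigma(V)\lesssim\sigma(G)$, and let $a=\dim G$. Some $k-1-a$ points of the tuple span $V$ together with $G$, and the other $a+2$ points lie in $V$. So each $G$ accounts for $\lesssim N^{k(k-1-a)}\sigma(G)^{a+2}$ tuples. The flats with $a\le k-2$ contribute $\lesssim N^{k^2}$ in total. It remains to show that
\begin{equation}\label{goal}
\sum_V\sigma(V)^{k+1}\lesssim N^{k^2},
\end{equation}
where $V$ runs over the spread hyperplanes of $\F^k$.

{\bf Step 2: A gain in higher codimension.} Let $a\le k-3$. We claim that
\begin{equation}\label{gain}
\sum_G\sigma(G)^{a+2}\lesssim N^{(k-1)(a+1)-1},
\end{equation}
where $G$ runs over the spread flats of dimension $a$ in $\F^{k-1}$ with $\sigma(G)\ge N$.

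By symmetry, we may restrict to those $G$ on which omitting the last coordinate is injective. The image of $G$ is then a flat $E\subset\F^{k-2}$ of dimension $a$. For each such $E$ we define a set $P_E$ as follows. Start with $E\cap A^{k-2}$. Whenever a proper subflat of $E$ contains more than half of the remaining points, delete the points of that subflat. After at most $\lambda$ deletions we reach a set $P_E$ that is empty or $\frac12$-spread in $E$. By \eqref{lower},
\begin{equation}\label{PE}
\sum_E|P_E|^{a+2}\lesssim N^{(k-2)(a+1)}.
\end{equation}

Suppose $G$ has image $E$. Each deleted subflat is the image of a proper subflat of $G$. Hence $G\cap(P_E\times A)$ has at least $(1-\lambda\eta)\sigma(G)\ge\sigma(G)/2$ points, and it is $2\eta$-spread in $G$. These points have distinct images in $P_E$. So there are at most $|P_E|$ of them, and $|P_E|\ge N/2$.

Apply Lemma \ref{light} to $P=P_E\times A$ with $t=1/N$. Each $G$ with image $E$ is spanned by $\gg\sigma(G)^{a+2}$ of the tuples counted there. Therefore
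\[\sum_{G\text{ with image }E}\sigma(G)^{a+2}\lesssim(|P_E|N)^{a+2}N^{-2}=|P_E|^{a+2}N^a.\]
Together with \eqref{PE}, this gives \eqref{gain}.

{\bf Step 3: Slicing.} The hyperplanes on which $x_k$ is constant contribute at most $N\cdot N^{(k-1)(k+1)}=N^{k^2}$ to \eqref{goal}. For any other spread hyperplane $V$, the slices
\[V_y=\{x\in\F^{k-1}\colon(x,y)\in V\},\qquad y\in A,\]
are parallel hyperplanes of $\F^{k-1}$. In each slice with $\sigma(V_y)>0$, choose a spread flat $G_y$ with $\sigma(V_y)\lesssim\sigma(G_y)$. By the pigeonhole principle, there are an integer $a\le k-2$, a power of two $\tau$ and a set $Y\subset A$ such that
\[\dim G_y=a,\quad\tau\le\sigma(G_y)<2\tau\quad(y\in Y),\qquad\sum_{y\in Y}\sigma(V_y)\ge\frac{\sigma(V)}{k\lambda}.\]
Since $\sigma(V_y)\le\eta\sigma(V)$, we have $|Y|\ge4$. Let $r$ be the largest power of two not exceeding $|Y|$. Then
\[2\le r\le N,\qquad\tau\le N^a,\qquad\sigma(V)\lesssim r\tau.\]
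There are $\lesssim1$ possible triples $(a,\tau,r)$. So it suffices to prove \eqref{goal} for the family $\mathcal V$ of hyperplanes belonging to one triple. We distinguish three cases.

{\bf Case 1:} $a=k-2$.

Here $G_y=V_y$ for $y\in Y$. Let $v$ run over the nonzero linear forms on $\F^{k-1}$, one from each proportionality class. Let $C_v$ be the set of $c\in\F$ for which the hyperplane $v(x)=c$ is spread and contains at least $\tau$ points of $A^{k-1}$. Parallel hyperplanes are disjoint, and \eqref{lower} applies with $l=k-1$, so
\[|C_v|\le\frac{N^{k-1}}\tau,\qquad\sum_v|C_v|\lesssim\frac{N^{(k-1)^2}}{\tau^k}.\]
Each $V\in\mathcal V$ has an equation $v(x)=\alpha y+\beta$, and the line $c=\alpha y+\beta$ contains at least $r$ points $(y,c)$ of $A\times C_v$. This set has at most $N^k\ll p$ points. By Corollary \ref{rich} and the inequality $\tau r^2\le N^k$,
\[|\mathcal V|\ll\sum_v\left(\frac{N^2|C_v|^2}{r^3}+\frac{N|C_v|}r\right)\ll\frac{N^{k+1}}{\tau r^3}\sum_v|C_v|\lesssim\frac{N^{k^2-k+2}}{\tau^{k+1}r^3}.\]
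Hence $\sum_{V\in\mathcal V}\sigma(V)^{k+1}\lesssim r^{k-2}N^{k^2-k+2}\le N^{k^2}$.

{\bf Case 2:} $a\le k-3$ and $\tau\ge N$.

By \eqref{gain}, there are $\lesssim N^{(k-1)(a+1)-1}\tau^{-a-2}$ possibilities for a flat $G_y$. Since $V$ is spread, for each $y\in Y$ there are $\gg\sigma(V)^{k-1-a}$ ways to choose $k-1-a$ points of $A^k$ that span $V$ together with $G_y\times\{y\}$. The element $y$, the flat $G_y$ and these points determine $V$. Therefore
\[r\sum_{V\in\mathcal V}\sigma(V)^{k-1-a}\lesssim N\cdot\frac{N^{(k-1)(a+1)-1}}{\tau^{a+2}}\cdot N^{k(k-1-a)}=\frac{N^{k^2-a-1}}{\tau^{a+2}}.\]
Using $\sigma(V)^{a+2}\lesssim(r\tau)^{a+2}$, we obtain $\sum_{V\in\mathcal V}\sigma(V)^{k+1}\lesssim r^{a+1}N^{k^2-a-1}\le N^{k^2}$.

{\bf Case 3:} $a\le k-3$ and $\tau<N$.

Now $\sigma(V)\lesssim N\tau\le N^{\min\{2,k-2\}}\le N^{k/2}$. Each $V\in\mathcal V$ is spanned by $\gg\sigma(V)^{k+1}$ tuples of $k+1$ points of $A^k$. We apply Lemma \ref{light} to $P=A^k$ and flats of dimension $k-1$, with $t\lesssim N^{-k/2}$. This gives $\sum_{V\in\mathcal V}\sigma(V)^{k+1}\lesssim N^{k(k+1)}N^{-k}=N^{k^2}$.

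Thus \eqref{goal} holds in all cases, and the induction is complete.
\end{proof}

\section{Proofs of Theorems \ref{quotient} and \ref{heis}}
In this section $A\subset\F_p^*$. We use Corollary \ref{rich} in the following form. Let $B\subset\F_p$ and write $r(\ell)=|\ell\cap(B\times B)|$, so that $r(\ell)\le|B|$. If $r_0\ge\max\{2,8|B|^2/p\}$, a dyadic summation gives
\begin{equation}\label{grid}
\sum_{\ell\colon r(\ell)\ge r_0}r(\ell)\ll\frac{|B|^4}{r_0^2},\qquad\sum_{\ell\colon r(\ell)\ge r_0}r(\ell)^2\ll\frac{|B|^4}{r_0}.
\end{equation}

For Theorem \ref{quotient} a cruder count of rich hyperplanes is enough, but it has to hold for large sets as well.

\begin{lemma}\label{hyper}
Let $k\ge2$ and $1\le h\le h_0:=\frac1{16}\min\{N,p/N\}$. The number of hyperplanes through the origin of $\F_p^k$ that contain at least $N^{k-1}/h$ points of $A^k$ is $\ll Nh^{2k-3}$.
\end{lemma}

\begin{proof}
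Write such a hyperplane as $v_1x_1+\dots+v_kx_k=0$. As $0\notin A$, at least two coefficients are nonzero. Dropping the coordinates with $v_i=0$, we may assume that all coefficients are nonzero. If $k-1$ of them are fixed, the hyperplanes given by different values of the remaining one are disjoint on $A^k$. So that coefficient has at most $Nh$ admissible values. This settles $k=2$.

Call a line \emph{rich} if it contains at least $N/(2h)$ points of $A\times A$. Since $h\le h_0$, the estimates \eqref{grid} apply to the rich lines.

Let $k=3$ and normalize $v_1=1$. At least $N^2/(2h)$ points $(x_1,x_2,y)\in A^3$ of the hyperplane are such that the line $x_1+v_2x_2=-v_3y$ is rich. For fixed $y$, distinct hyperplanes give distinct lines. By \eqref{grid}, the number of hyperplanes is $\ll N\cdot N^2h^2\cdot h/N^2=Nh^3$.

Let $k\ge4$. For $\theta\ne0$, let $E(\theta)$ be the number of solutions of $a+\theta b=a'+\theta b'$ in $A$, and let $\Theta=\{\theta\colon E(\theta)\ge N^3/h\}$. Note that $\Theta=\Theta^{-1}$. The number $E(\theta)$ is the sum of $r(\ell)^2$ over the lines of one direction, and the lines that are not rich contribute at most $N^3/(2h)$ to it. Hence \eqref{grid} gives $|\Theta|\ll h^2$.

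Form a graph on $\{1,\dots,k\}$ by joining $i$ and $j$ when $v_j/v_i\in\Theta$. Take two disjoint pairs $\{i,j\}$ and $\{i',j'\}$. Fixing the other $k-4$ coordinates and using the Cauchy--Schwarz inequality, we find
\[N^{k-1}/h\le N^{k-4}E(v_j/v_i)^{1/2}E(v_{j'}/v_{i'})^{1/2}.\]
So one of the two pairs is an edge. It follows that some component has at least $k-1$ vertices. Otherwise the vertices could be split into two sets, each of size at least two, with no edge between them, and this would give two disjoint non-edges. Following a spanning tree, we have $\ll|\Theta|^{k-2}$ choices for some $k-1$ of the coefficients, up to scaling. There are at most $Nh$ choices for the last one, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quotient}]
For $X,Y\in GL_n(A)$, let $s(X,Y)$ be the number of $v\in\F_p^n$ with $Xv\in A^n$ and $Yv\in A^n$. If $X',Y'\in GL_n(A)$ and $X'Y'^{-1}=XY^{-1}$, then $X'=Xg$ and $Y'=Yg$ for some matrix $g$, and every column of $g$ is such a vector $v$. Hence $XY^{-1}$ has at most $s(X,Y)^n$ representations.

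Let $b(v)$ be the number of $X\in GL_n(A)$ with $Xv\in A^n$, and let $\rho(v)$ be the number of row vectors $x\in A^n$ with $xv\in A$. Then
\[\sum_{X,Y}s(X,Y)=\sum_vb(v)^2,\qquad b(v)\le\rho(v)^n,\qquad\sum_vb(v)\le N^{n^2+n}.\]
The vectors with $\rho(v)<N^n/h_0$ contribute at most
\[N^{n^2+n}\left(\frac{N^n}{h_0}\right)^n\ll N^{2n^2}\left(1+\frac{N^{2n}}{p^n}\right).\]
For the others, note that $\rho(v)\le N^n$ is the number of points of $A^{n+1}$ on the hyperplane $x_{n+1}=xv$. Split them into the ranges $N^n/h\le\rho(v)<2N^n/h$, where $h=h_02^{-j}\ge1$ and $j\ge0$. By Lemma \ref{hyper} with $k=n+1$, they contribute
\[\ll\sum_hNh^{2n-1}\left(\frac{N^n}h\right)^{2n}\ll N^{2n^2+1}.\]
By \eqref{size} and Markov's inequality, at least half of all pairs $(X,Y)$ satisfy $s(X,Y)\ll N+N^{2n}/p^n$. The number of distinct quotients of these pairs is
\[\gg\frac{N^{2n^2}}{(N+N^{2n}/p^n)^n}\gg\min\left\{N^{2n^2-n},\ p^{n^2}\right\}.\qedhere\]
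\end{proof}

The last proof uses the argument of Elekes and Ruzsa \cite{ER} that few sums force many ratios.

\begin{proof}[Proof of Theorem \ref{heis}]
Translating by a central element, we may assume that $C=\{0\}$. We may also assume that $n=2$. Indeed, the sums in the other $2n-4$ coordinates take at least $N^{2n-4}$ values, and we can fix one representation of each. With $A_s=A\cap(s-A)$, the group law gives
\begin{equation}\label{fibres}
|[A^2,A^2,0]^2|=\sum_{s_1,s_2,s_3,s_4}|A_{s_1}A_{s_3}+A_{s_2}A_{s_4}|.
\end{equation}
Since $\sum_s|A_s|=N^2$, there is $\Delta$ such that $D=\{s\colon\Delta\le|A_s|<2\Delta\}$ satisfies $N^2\lesssim|D|\Delta\le N^2$. Put $M=N/\Delta\ge1$. Let $A'$ be the set of $x\in A$ that lie in $A_s$ for at least $|D|\Delta/(2N)\gtrsim N$ elements $s\in D$. Then
\begin{equation}\label{popular}
\sum_{s\in D}|A_s\cap A'|\ge\tfrac12|D|\Delta\gtrsim N^2.
\end{equation}

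Let $\nu(\theta)$ be the number of pairs $(x,x')\in A'\times A'$ with $x'=\theta x$. We first show that $\nu$ is usually smaller than
\[f:=\Lambda\left(M^4+\frac{N^2M^2}p\right),\]
where $\Lambda\lesssim1$ is a sufficiently large logarithmic factor. Let $B=A\cup D$, so that $|B|\le2NM$, and let $r(\ell)=|\ell\cap(B\times B)|$. For each pair counted by $\nu(\theta)$, there are at least $N^2/L$ pairs $(z,z')\in A\times A$ with $(z+x,z'+x')\in D\times D$, where $L\lesssim1$. The latter point lies on the line of slope $\theta$ through $(z,z')$. Hence the sum of $r(\ell)$ over these $N^2$ lines, counted with multiplicity, is at least $N^2\nu(\theta)/L$.

If $\nu(\theta)\ge f$, the lines with $r(\ell)<f/(2L)$ contribute at most $N^2\nu(\theta)/(2L)$ to this sum. Each line has multiplicity at most $r(\ell)$. Summing over $\theta$ and applying \eqref{grid}, which is allowed when $\Lambda$ is large, we get
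\begin{equation}\label{ratios}
\sum_{\theta\colon\nu(\theta)\ge f}\nu(\theta)\le\frac{2L}{N^2}\sum_{\ell\colon r(\ell)\ge f/(2L)}r(\ell)^2\ll\frac{L^2N^2M^4}f\le\frac{L^2N^2}\Lambda.
\end{equation}

By \eqref{popular}, there are $\gtrsim N^4$ quadruples $(s_3,s_4,x,x')$ with $s_3,s_4\in D$, $x\in A_{s_3}\cap A'$ and $x'\in A_{s_4}\cap A'$. Each pair $(x,x')$ occurs in at most $N^2$ of them. So, by \eqref{ratios}, at least half of them have $\nu(x'/x)<f$ when $\Lambda$ is large. Each pair $(s_3,s_4)$ occurs in at most $4\Delta^2$ quadruples. Consequently, for $\gtrsim|D|^2$ pairs $(s_3,s_4)$, the ratio set $\Theta=A_{s_4}/A_{s_3}$ has size $\gtrsim\Delta^2/f$.

Fix such a pair and any $s_1,s_2\in D$, and let $Q$ be the corresponding term of \eqref{fibres}. For every $\theta\in\Theta$ we have $|A_{s_1}+\theta A_{s_2}|\le Q$. Thus the set $P=A_{s_1}\times A_{s_2}$ has $|P||\Theta|$ incidences with a family of at most $Q|\Theta|$ lines. If $|\Theta|\ge2$, Lemma \ref{ST} gives
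\[Q\gg\min\left\{(|P||\Theta|)^{1/2},\ |P|,\ p\right\},\]
and if $|\Theta|=1$ this follows from $Q\ge\Delta$. Therefore
\[Q\gtrsim\min\left\{\frac{\Delta^2}{f^{1/2}},\ p\right\}\gtrsim\min\left\{\frac{N^2}{M^4},\ \frac{Np^{1/2}}{M^3},\ p\right\}\ge\frac{\min\{N^2,p\}}{M^4}.\]
There are $\gtrsim|D|^4\gtrsim N^4M^4$ such terms in \eqref{fibres}, which proves the theorem.
\end{proof}

\end{document}
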